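\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\td}{\,\mathrm{d}}
\newcommand{\RR}{\mathbb{R}}\newcommand{\CC}{\mathbb{C}}\newcommand{\BB}{\mathbb{B}}
\newcommand{\fg}{\mathfrak{g}}\newcommand{\fk}{\mathfrak{k}}\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fn}{\mathfrak{n}}\newcommand{\fl}{\mathfrak{l}}\newcommand{\fI}{\mathfrak{i}}\newcommand{\fz}{\mathfrak{z}}
\newcommand{\cB}{\mathcal{B}}\newcommand{\cD}{\mathcal{D}}\newcommand{\cE}{\mathcal{E}}\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}\newcommand{\cK}{\mathcal{K}}\newcommand{\cM}{\mathcal{M}}\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}\newcommand{\cR}{\mathcal{R}}\newcommand{\cS}{\mathcal{S}}\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}\newcommand{\cY}{\mathcal{Y}}
\DeclareMathOperator{\End}{End}\DeclareMathOperator{\Tr}{Tr}\DeclareMathOperator{\Ad}{Ad}
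\DeclareMathOperator{\ad}{ad}\DeclareMathOperator{\rk}{rk}\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\const}{const}
\renewcommand{\Re}{\operatorname{Re}}\renewcommand{\Im}{\operatorname{Im}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{thmalph}{Theorem}
\renewcommand{\thethmalph}{\Alph{thmalph}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Fock models for all unitary highest weight representations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that every irreducible unitary highest weight representation of a simple Hermitian Lie group is the space of all square integrable holomorphic sections of a homogeneous vector bundle over the open $K_\CC$-orbit in its associated variety. The group need not be of tube type, and the representation may be vector-valued and singular. The metric on the bundle is positive definite and real analytic, and its Fourier transform is the Bergman operator evaluated in the minimal $K$-type. We also obtain the Segal--Bargmann transform. This extends the Fock model that M\"ollers constructed for scalar type representations of tube type groups, and proves his conjectured description of the Fock space in this generality. The classification of unitary highest weight modules is not used.
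\end{abstract}

\section*{Introduction}

A unitary highest weight module is a finitely generated module over the ring of regular functions on its associated variety, which is the closure of one nilpotent $K_\CC$-orbit. The orbit method suggests that its inner product is an integral over this orbit, and that its Hilbert space consists of all holomorphic sections for which the integral is finite. We call such a realization a \emph{Fock model}. For $\mathfrak{su}(1,1)$ it goes back to Barut--Girardello \cite{BG71}.

For groups of tube type, Hilgert--Kobayashi--M\"ollers--\O rsted \cite{HKMO12} found the Fock model of the minimal representation. M\"ollers \cite{Moe13} treated all scalar type representations of these groups. He expressed the inner product by a $K$-Bessel function on the orbit and showed that the Hilbert space consists of the square integrable restrictions of entire functions. He conjectured that it contains every square integrable holomorphic function on the orbit \cite[Conjecture 5.8]{Moe13}.

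Scalar Bessel operators and $K$-Bessel functions were later studied on general Jordan pairs by M\"ollers--Schwarz \cite{MS17}. Engli\v s--Upmeier \cite{EU19} studied spaces of holomorphic functions with scalar radial weights on the orbits of an arbitrary Hermitian Jordan triple. Their extension theorem, which rests on normality of the orbit closures, gives the conjecture at the discrete Wallach points. For the vector-valued modules that come from compact dual pairs \cite{KV78}, one obtains an integral formula by pushing forward a Gaussian measure. That method reaches neither the exceptional groups nor generic values of the continuous parameter.

In this paper we construct the Fock model of every unitary highest weight representation. Two new difficulties arise. First, the weight is operator-valued and the $K$-types have multiplicities, so its positivity cannot be read off from a norm formula. Second, the module can be smaller than the space of regular sections over the orbit even when the boundary has codimension two. For example, $\mathfrak{su}(1,2)$ has a unitary module which, over the polynomial ring, is the maximal ideal of $0\in\CC^2$. One must therefore show that square integrability imposes exactly the right boundary conditions.

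To state the results, let $\fg$ be a simple Hermitian Lie algebra, write $\fg_\CC=\fp^-+\fk_\CC+\fp^+$, and put $Z=\fp^+$. Let $K\subseteq K_\CC\subseteq\mathrm{GL}(Z)$ be the connected groups belonging to $\fk\subseteq\fk_\CC$. The $K_\CC$-orbits in $Z$ are the sets $\cX_0,\ldots,\cX_r$ of elements of a given rank. For an irreducible unitary representation $(\tau,V)$ of $\fk$, we realize the generalized Verma module on the $V$-valued polynomials on $Z$, with $\fp^-$ acting by multiplication. Let $\langle-,-\rangle$ be its invariant Hermitian form and $L(\tau)$ its irreducible quotient. Every unitary highest weight module is of the form $L(\tau)$.

\subsection*{The Bessel measure}

Let $B(u,v)$ be the Bergman operator of the Jordan triple $Z$.

\begin{thmalph}[see Theorem \ref{thm:measure} and Section \ref{sec:fourier}]\label{thm:A}
The following are equivalent.
\begin{enumerate}
\item $L(\tau)$ is unitary.
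\item The function $w\mapsto\tau(B(w,-w))$ is positive definite on the additive group $Z$.
\item There is a positive $\End(V)$-valued measure $M$ on $Z$ such that
\[ \langle p,q\rangle=\int_Z(\td M(z)p(z)|q(z))\qquad\text{for all $V$-valued polynomials }p,q. \]
\end{enumerate}
In this case $M$ is unique, it is concentrated on the open orbit $\cX_k$ in the associated variety, and
\[ \int_Ze^{2i\Re(z|w)}\td M(z)=\tau(B(w,-w)),\qquad w\in Z. \]
\end{thmalph}

The proof shows that the density of $M$ is Hermitian and that it is a limit of products of two positive operators. Together these facts force positivity. For tube type and $k=r$, the density is the product of an operator-valued $K$-Bessel function and an operator-valued Riesz density (Proposition \ref{prop:KBessel}).

\subsection*{The Fock space}

Over $\cX_k$ the module $L(\tau)$ defines a homogeneous holomorphic vector bundle $\cV$. Its fibre is the isotropy representation \cite{Vog91,Yam01}.

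\begin{thmalph}[see Proposition \ref{prop:metric} and Theorem \ref{thm:all}]\label{thm:B}
Let $L(\tau)$ be unitary. The density of $M$ with respect to the Riemannian volume of $\cX_k$ is a real analytic, positive definite Hermitian metric on $\cV$. The Hilbert space completion of $L(\tau)$ is
\[ \cF_\tau=\Big\{s\in\cO(\cX_k,\cV):\int_{\cX_k}(\td M\,s|s)<\infty\Big\}. \]
\end{thmalph}

For scalar type and tube type, uniqueness shows that $M$ is the measure of \cite{Moe13} up to the dilation $z\mapsto2z$. Thus Theorem \ref{thm:B} contains M\"ollers' conjecture.

\subsection*{The Segal--Bargmann transform}

Let $e\in Z$ be a maximal tripotent. The Schr\"odinger model $\cS_\tau$ is the closure of the polynomials in $L^2(\cY,A)$, where $A$ is an operator-valued measure on a real submanifold $\cY\subseteq\cX_k$. For tube type, $\cY$ is the Lagrangian submanifold of the Kostant--Sekiguchi partner of $\cX_k$ used in \cite{Moe13}, and $\cS_\tau$ is all of $L^2(\cY,A)$. Let $\cI_\tau$ be the reproducing kernel of $\cF_\tau$.

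\begin{thmalph}[see Theorem \ref{thm:SB}]
The formula
\[ \BB_\tau\psi(z)=e^{-(z|e)}\int_\cY\cI_\tau(z,w)\td A(w)\psi(w) \]
defines a unitary intertwining isomorphism $\cS_\tau\to\cF_\tau$.
\end{thmalph}

\subsection*{Organization of the paper}

Section \ref{sec:prelim} collects facts on Jordan triples and highest weight modules. Section \ref{sec:riesz} constructs $A$, and Section \ref{sec:bessel} derives $M$ from it. Theorem \ref{thm:B} is proved in Section \ref{sec:fock}. Section \ref{sec:SB} treats the Segal--Bargmann transform.

\medskip\noindent\textbf{Notation:} Inner products are linear in the first variable. Derivatives $\partial_u$ of smooth functions are Wirtinger derivatives. We write $g^{-*}=(g^*)^{-1}$.

\section{Preliminaries}\label{sec:prelim}

The Jordan theory recalled in this section can be found in \cite{Loo77,FK94}.

\subsection{Jordan triples}

Let $X\mapsto X^*$ be the antilinear map of $\fg_\CC$ which is $-\id$ on $\fg$. We view $\fk_\CC$ as a subalgebra of $\End(Z)$; it contains $\id$. For $u,v\in Z$ put $D(u,v)=[v^*,u]\in\fk_\CC$. Then $D(u,v)w=D(w,v)u$ and $D(u,v)^*=D(v,u)$. With $Q_uv=\frac12D(u,v)u$, the Bergman operator is $B(u,v)=\id-D(u,v)+Q_uQ_v$.

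A tripotent is an element $c$ with $Q_cc=c$. Let $\kappa$ be the multiple of the Killing form for which primitive tripotents have length one in the inner product $(u|v)=-\kappa(u,v^*)$. Fix a $\kappa$-orthonormal basis $(X_\beta)$ of $i\fk$. Invariance of $\kappa$ gives
\begin{equation}\label{eq:kappa}
\kappa(X,D(u,v))=(Xu|v),\qquad D(u,v)=\sum_\beta(X_\beta u|v)X_\beta.
\end{equation}

Fix a frame $c_1,\ldots,c_r$ and put $e_j=c_1+\cdots+c_j$ and $e=e_r$. Every $z\in Z$ is $K$-conjugate to a unique element $a=\sum a_ic_i$ of the chamber $a_1\geq\cdots\geq a_r\geq0$. The spectral norm $\|z\|=a_1$ satisfies $0\leq D(z,z)\leq2\|z\|^2$ on $Z$. The Euclidean norm is written $|z|$. We have $\cX_j=K_\CC e_j$. Let $\fI_j$ be the prime ideal of $\overline{\cX_j}$ in the polynomial ring $\cP=\CC[Z]$.

For a tripotent $c$, let $Z_i=Z_i(c)$, $i=0,1,2$, be the eigenspaces of $D(c,c)$, and write $z=z_2+z_1+z_0$ accordingly. The subtriples $Z_2$ and $Z_0$ are simple or zero, and $D(Z_2,Z_0)=0$. The eigenspaces of $\ad D(c,c)$ on $\fk_\CC$, with eigenvalues $-1,0,1$, are
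\[ \fn_c=D(Z_1,c),\qquad\fl_c,\qquad\fn_c^*=D(c,Z_1). \]
The group $N_c=\exp\fn_c$ fixes $Z_0$ pointwise, and $N_c^*$ fixes $Z_2$ pointwise.

For $c=e_j$, let $\Delta_j(z)$ be the Jordan determinant of $z_2$, with $\Delta_0=1$. The action of $N_c$ gives an isomorphism of varieties
\begin{equation}\label{eq:slice}
N_c\times\{z:z_1=0,\ \Delta_j(z)\neq0\}\longrightarrow\{z:\Delta_j(z)\neq0\}.
\end{equation}
We write $z=n(z)(z_2+\eta(z))$ with $n(z)\in N_c$ and call $\eta(z)\in Z_0$ the \emph{Schur complement}. It is equivariant under $\fl_c+\fn_c$, and $\rk z=j+\rk\eta(z)$.

The space $J=\{x\in Z_2(e):Q_ex=x\}$ is a Euclidean Jordan algebra with unit $e$ and symmetric cone $\Omega$. For $x\in J$ we have $D(x,e)=D(e,x)$, and $D(x,e)\geq0$ on $Z$ if $x\in\overline\Omega$. The operators $P(y)=\exp D(\log y,e)$, $y\in\Omega$, extend the quadratic representation of $J$. They generate a group $G_\Omega\subseteq K_\CC$ which preserves $J$ and $Z_1(e)$. Its orbits in $\overline\Omega$ are $\cO_j=G_\Omega e_j$. We write $K_z$ for the stabilizer of $z$ in $K$. The group
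\[ \Gamma=N_eG_\Omega K_e \]
preserves the real vector space $J\oplus Z_1(e)$.

\subsection{Highest weight modules}

Put $\ell_v(z)=(z|v)$ and let $(b_\alpha)$ be an orthonormal basis of $Z$. The generalized Verma module is $\cP\otimes V$, with action
\[ \rho(v^*)=\ell_v,\qquad\rho(X)=\tau(X)-\partial_{Xz},\qquad\rho(u)=\cB_u \]
for $u,v\in Z$ and $X\in\fk_\CC$. Here the \emph{Bessel operator} is
\begin{equation}\label{eq:B}
\cB_u=\frac12\sum_{\alpha,\alpha'}(D(u,b_\alpha)z|b_{\alpha'})\partial_{b_\alpha}\partial_{b_{\alpha'}}-\sum_\alpha\tau(D(u,b_\alpha))\partial_{b_\alpha}.
\end{equation}
It is determined by $\cB_uV=0$ and $[\cB_u,\ell_v]=-\rho(D(u,v))$. For $g\in K_\CC$ the operator $\tau(g)$ is defined up to a scalar of modulus one, which cancels in our formulas. The function $\tau(B(u,v))$ is defined by continuation from $u=v=0$.

The invariant form extends the inner product of $V$ and makes $\rho(X^*)$ adjoint to $\rho(X)$. Let $\cR$ be its radical, so that $L=L(\tau)=(\cP\otimes V)/\cR$. Since $B(u,v)$ is the $K_\CC$-component of $\exp u\exp v^*$, we have the identity of formal power series
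\begin{equation}\label{eq:gen}
\langle e^{\ell_v}\xi,e^{\ell_u}\xi'\rangle=(\tau(B(u,v))\xi|\xi'),\qquad\xi,\xi'\in V.
\end{equation}
Define $S$ on $\cP\otimes V$ by $(Sp)(u)=(e^{\cB_u}p)(0)$. It commutes with $\rho(\fk_\CC)$, and
\begin{equation}\label{eq:fischer}
\langle p,q\rangle=\pi^{-\dim Z}\int_Z(Sp(z)|q(z))e^{-|z|^2}\td z.
\end{equation}
Indeed, for $q=\ell_u^m\xi$ both sides equal $((\cB_u^mp)(0)|\xi)$.

From now on $L$ is unitary unless stated otherwise, and $\pi$ is the corresponding representation of the simply connected group. We use the following theorem of Joseph (see also \cite{Yam01}).

\begin{theorem}[{\cite[Lemma 2.4 and Theorem 5.16]{Jos92}}]\label{thm:joseph}
There is $k\in\{0,\ldots,r\}$ such that the annihilator in $\cP$ of every nonzero element of $L$ is $\fI_k$.
\end{theorem}

Put $\cR_z=\{p(z):p\in\cR\}$. The bundle $\cV$ has fibres $V/\cR_z$, $z\in\cX_k$, and $L$ embeds in its space of regular sections. The next lemma is the usual conormal argument for isotropy representations (compare \cite{Vog91}).

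\begin{lemma}\label{lem:conormal}
Let $a=\sum_{i\leq k}a_ic_i$ with all $a_i>0$, and let $Y=D(u,v)$ with $u\in Z$ and $v\in Z_0(e_k)$. Then $(\tau(Y)-\lambda)V\subseteq\cR_a$ for some eigenvalue $\lambda$ of $\tau(Y)$.
\end{lemma}

\begin{proof}
By \eqref{eq:kappa}, $v$ is orthogonal to the tangent space $\fk_\CC a$ of $\overline{\cX_k}$ at the smooth point $a$. Hence some $\phi\in\fI_k$ has differential $\ell_v$ at $a$. For $\xi\in V$ we have $\cB_u(\phi\xi)\in\cR$. By \eqref{eq:B} its value at $a$ is $\lambda\xi-\tau(Y)\xi$, with $\lambda$ independent of $\xi$. Since $\cR_a\neq V$, the number $\lambda$ is an eigenvalue.
\end{proof}

\subsection{Moments}

A scalar or matrix-valued measure $\mu$ on a real vector space \emph{decays exponentially} if $\int e^{\varepsilon|z|}\td|\mu|<\infty$ for some $\varepsilon>0$.

\begin{lemma}\label{lem:moments}
A finite sum of derivatives of exponentially decaying measures vanishes if it annihilates all polynomials in the real coordinates.
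\end{lemma}

\begin{proof}
Its Fourier transform is real analytic and has zero Taylor series at the origin.
\end{proof}

\section{The Riesz measure}\label{sec:riesz}

In this section we represent the Cayley transformed inner product
\[ \langle p,q\rangle_e=\langle e^{\cB_e}p,e^{\cB_e}q\rangle \]
by a measure. For tube type this is, up to the factor $e^{-(z|e)}$, the operator-valued Riesz measure of Clerc \cite{Cle95} and Hilgert--Neeb \cite{HN01}. The passage to Siegel domains by means of Gaussian measures is in the spirit of Rossi--Vergne \cite{RV76}. We prove the statement in the form that we need. Throughout the section $Z_1=Z_1(e)$.

Put $\theta=\Ad(\exp e)$ and $T_v=\theta(v^*)$. Then
\[ T_v=v^*-D(e,v)+Q_ev,\qquad\theta X=X-Xe\quad(X\in\fk_\CC). \]
Hence $T_v^*=T_v$ for $v\in J$, and $T_v^*=-\theta D(v,e)$ for $v\in Z_1$. In both cases
\begin{equation}\label{eq:adjoint}
\theta D(v,e)+(\theta D(v,e))^*=-(T_v+T_v^*).
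\end{equation}

\begin{proposition}\label{prop:A}
There is a unique exponentially decaying positive $\End(V)$-valued measure $A$ on $J\oplus Z_1$ with $\langle p,q\rangle_e=\int(\td A\,p|q)$ for all $p,q\in\cP\otimes V$.
\end{proposition}

\begin{proof}
The $T_v$ commute, and $[T_v^*,T_w]=T_{D(e,v)w}$ for $v\in Z_1$. So the elements $i(T_v+T_v^*)$, $v\in J\oplus Z_1$, form a nilpotent subalgebra of $\fg$ of step at most two, in which those with $v\in J$ are central. Put $U(v)=\pi(\exp i(T_v+T_v^*))$. Let $\mathsf E$ be the spectral measure on $J$ with $\pi(\exp iT_u)=\int e^{i(x|u)}\td\mathsf E(x)$ for $u\in J$.

Let $c\in J$ be an idempotent and $H=[c,c^*]$. Then $\rho(H)\geq0$, because $L$ is a unitary module for the copy of $\mathfrak{su}(1,1)$ defined by $c$ and $\cB_c$ is locally nilpotent. We have
\[ \Ad(\exp t(c-c^*))H=\cosh(2t)H+\sinh(2t)(c+c^*). \]
Letting $t\to\infty$ shows that $T_c=H+c+c^*$ acts by a nonnegative operator. Hence $\mathsf E$ is carried by $\overline\Omega$.

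For $x\in\overline\Omega$ the form $\Lambda_x(v,w)=(D(x,e)v_1|w_1)$ is positive semidefinite. The commutator $[T_v^*,T_w]$ acts as $\Lambda(v,w)=\int\Lambda_x(v,w)\td\mathsf E(x)$. Put $\widetilde U(v)=U(v)e^{-\Lambda(v,v)/2}$. The Campbell--Hausdorff formula gives
\[ \langle\widetilde U(v-w)\xi,\xi'\rangle=\int e^{\Lambda_x(v,w)}\td\langle\mathsf E(x)\widetilde U(v)\xi,\widetilde U(w)\xi'\rangle. \]
Each kernel $e^{\Lambda_x(v,w)}$ is positive definite, so $\widetilde U$ is a positive definite function. By Bochner's theorem its compression to $V$ equals $\int e^{2i\Re(z|v)}\td A(z)$ for a positive measure $A$.

Elements of $V$ are analytic vectors. So $t\mapsto\langle\widetilde U(tv)\xi,\xi'\rangle$ is analytic near $0$, and $A$ decays exponentially. The Taylor series of this function is
\[ \langle\rho(e^{itT_v^*}e^{itT_v})\xi,\xi'\rangle=\langle e^{it\ell_v}\xi,e^{-it\ell_v}\xi'\rangle_e. \]
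The functional $\phi\overline\psi\mapsto\langle\phi\xi,\psi\xi'\rangle_e$, $\phi,\psi\in\cP$, kills the multiples of $\Im\ell_u$ for $u\in J$. It is therefore defined on the polynomials on the real space $J\oplus Z_1$. We have just seen that it agrees with $(A\xi|\xi')$ on the powers of $\Re\ell_v$, and these span. Uniqueness follows from Lemma \ref{lem:moments}.
\end{proof}

\begin{proposition}\label{prop:W}
The measure $A$ is concentrated on the orbit $\cY=\Gamma e_k$. With $\mu=\Tr A$ we have $\td A=W\td\mu$, where $W\geq0$ is continuous on $\cY$, has trace one, and satisfies
\begin{equation}\label{eq:W}
W(z)\cR_z=0,\qquad W(gz)\in\RR_{>0}\cdot\tau(g)^{-*}W(z)\tau(g)^{-1}\quad(g\in\Gamma).
\end{equation}
\end{proposition}

\begin{proof}
For $g\in\Gamma$ let $A^g$ be the measure $\tau(g)^*\td A(gz)\tau(g)$. It represents the form $\langle\rho(g)p,\rho(g)q\rangle_e$. By uniqueness $A^g=A$ for $g\in K_e$. Let $g_t=\exp tD(v,e)$ with $v\in J\oplus Z_1$. By \eqref{eq:adjoint} and Lemma \ref{lem:moments}, the distributional derivative of $A^{g_t}$ at $t=0$ is $-2\Re\ell_v\cdot A$. Integrating gives
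\begin{equation}\label{eq:quasi}
A^{g_t}=\exp\Big(-2\int_0^t\Re(g_{t'}z|v)\td t'\Big)A.
\end{equation}
For $v\in J$ the exponent is $(z|e)-(g_tz|e)$. So the image $R$ of $e^{(z|e)}A$ under the projection to $J$ satisfies $R^g=R$ for $g\in G_\Omega$. Like $\mathsf E$, it is carried by $\overline\Omega$.

Let $\xi\in V$ be an eigenvector of the solvable factor in some Iwasawa decomposition of $G_\Omega$. The restrictions of $(R\xi|\xi)$ to $\cO_0,\ldots,\cO_r$ all transform under this factor by the same character. The factor and its adjoint are transitive on $\Omega$. Hence the Laplace transforms of these restrictions, which are finite at $e$, are proportional. Being mutually singular, only one of the restrictions is nonzero, say the one to $\cO_j$.

By Theorem \ref{thm:joseph}, $A$ is carried by $\overline{\cX_k}$. Projection to $Z_2(e)$ does not increase rank, so $j\leq k$. If $j<k$, then $\Delta_k\xi=0$ in $L$, contradicting the same theorem. Thus $j=k$. The span of all such $\xi$ is $G_\Omega$-stable, and so is its orthogonal complement. By Lie's theorem the complement is zero. Hence $A$ is concentrated on $\overline{\cX_k}\cap(\cO_k+Z_1)$.

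Up to $G_\Omega$, a point of this set is $e_k+v+v'$ with $v\in Z_1\cap Z_1(e_k)$ and $v'\in Z_1\cap Z_0(e_k)$. The element $\exp D(-v,e)$ maps it to $e_k+v'$, and the rank condition forces $v'=0$. So the set is $\cY$.

By \eqref{eq:quasi}, $\mu$ is quasi-invariant on $\cY$, and for each $g$ the density $W$ satisfies the second relation in \eqref{eq:W} almost everywhere. Since $\cY$ is homogeneous, Fubini's theorem gives a version of $W$ which satisfies it everywhere. This version is continuous. The first relation follows because $\mu$ has full support and elements of $\cR$ have norm zero.
\end{proof}

\section{The Bessel measure}\label{sec:bessel}

We now pass from $\langle-,-\rangle_e$ to the invariant form and prove Theorem \ref{thm:A}.

\subsection{Construction and positivity}

Consider polynomials $f:Z\times Z\to\End(V)$ which are holomorphic in the first variable and antiholomorphic in the second. Define a linear functional $\Theta$ on them by $\Theta(p(z)q(w)^*)=\langle p,q\rangle$. It is $K$-invariant, so it is determined by its values on the $K$-equivariant $f$. By holomorphy these satisfy
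\begin{equation}\label{eq:equiv}
f(gz,g^{-*}w)=\tau(g)f(z,w)\tau(g)^{-1},\qquad g\in K_\CC.
\end{equation}
For fixed $a$, their values $f(a,a)$ fill the commutant of $\tau(K_a)$. This follows from the Stone--Weierstrass theorem on $Ka$ and averaging over $K$.

\begin{lemma}\label{lem:triangular}
Let $a=\sum_{i\leq k}a_ic_i$ with all $a_i>0$, and put $c'=e-e_k$. Then $W(a)$ commutes with $\tau(K_a)$, and for equivariant $f$
\[ W(a)f(a,a+c')=W(a)f(a,a). \]
\end{lemma}

\begin{proof}
Let $Z_0=Z_0(e_k)$, and let $K^0\subseteq K_a$ be the connected group whose complexified Lie algebra is spanned by $D(Z_0,Z_0)$. For $Y$ in the Lie algebra of $K^0$, Lemma \ref{lem:conormal} and \eqref{eq:W} give $W(a)\tau(Y)=\lambda W(a)$, with $\lambda$ necessarily imaginary. Taking adjoints shows that $W(a)$ commutes with $\tau(Y)$. The group $K^0$ is transitive on the maximal tripotents of $Z_0$, so $K_a=K^0(K_a\cap K_e)$. The first claim now follows from \eqref{eq:W}.

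Apply \eqref{eq:equiv} to $g=\exp tD(c',c')$, for which $ga=a$ and $g^{-*}c'=e^{-2t}c'$. It shows that $f(a,a+c')-f(a,a)$ is a sum of operators which strictly lower the eigenvalue of $\tau(D(c',c'))$. Since $V$ is irreducible, the sum of the eigenspaces other than the top one is $\tau(\fn_{c'})V$. Elements of $\fn_{c'}$ have the form $D(u,c')$ and act nilpotently. So $\tau(\fn_{c'})V\subseteq\cR_a\subseteq\ker W(a)$ by Lemma \ref{lem:conormal}.
\end{proof}

\begin{theorem}\label{thm:measure}
There is an exponentially decaying, $K$-equivariant, positive $\End(V)$-valued measure $M$, concentrated on $\cX_k$, with $\langle p,q\rangle=\int(\td M\,p|q)$ for all $p,q\in\cP\otimes V$.
\end{theorem}

\begin{proof}
\emph{Step 1: a double integral.} Let $f$ be equivariant, and let $S$ act on $f$ in the first variable. Then $Sf$ is equivariant. For $a\in\Omega$, formula \eqref{eq:equiv} with $g=P(a^{-1/2})$ gives $\Tr Sf(a,a)=\Tr Sf(e,a^2)$. Let $\sigma$ be the distribution of $a^2$, where $a$ is the chamber representative of a standard Gaussian vector in $Z$. It is an exponentially decaying probability measure on $\Omega$, and by \eqref{eq:fischer} we have $\Theta(f)=\int\Tr Sf(e,y)\td\sigma(y)$. Next, $(Sp(e)|\xi)=\langle p,\xi\rangle_e$ gives $Sp(e)=\int\td A\,p$. Therefore
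\begin{equation}\label{eq:double}
\Theta(f)=\int_\Omega\int_\cY\Tr\big(W(z)f(z,y)\big)\td\mu(z)\td\sigma(y).
\end{equation}

\emph{Step 2: reduction to the diagonal.} Let $(z,y)\in\cY\times\Omega$. Write $z=nx$ with $n\in N_e$ and $x\in\cO_k$. Write $P(y^{1/2})x=g_0a^2$, with $g_0\in K_e$ and $a$ of rank $k$ in the chamber. These choices can be made Borel. The element
\[ g=nP(y^{-1/2})g_0P((a+c')^{1/2})\in\Gamma \]
satisfies $z=ga$ and $y=g^{-*}(a+c')$. In particular $|a|^2=(z|y)$, so $2|a|\leq|z|+|y|$. By \eqref{eq:W}, \eqref{eq:equiv} and Lemma \ref{lem:triangular},
\begin{equation}\label{eq:CW}
\Tr\big(W(z)f(z,y)\big)=\Tr\big(C(z,y)W(a)f(a,a)\big),
\end{equation}
where $C(z,y)$ is a positive multiple of $\tau(g)^{-1}\tau(g)^{-*}$ and does not depend on $f$. Both $W(a)$ and $f(a,a)$ commute with $\tau(K_a)$. We may therefore replace $C(z,y)$ by its average over $K_a$, which is still positive.

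Let $\nu$ be the image of $\mu\otimes\sigma$ under $(z,y)\mapsto a$, and let $\nu_a$ be the conditional measures. For almost every $a$, the function \eqref{eq:CW} is $\nu_a$-integrable for all $f$ in a countable basis of the equivariant polynomials. The values $f(a,a)$ fill the commutant of $\tau(K_a)$, which contains $C(z,y)W(a)$. Hence the integral
\[ \omega(a)=\int C(z,y)W(a)\td\nu_a(z,y) \]
converges and lies in this commutant. For some $\varepsilon>0$ and all equivariant $f$ we obtain
\begin{equation}\label{eq:radial}
\begin{gathered}
\Theta(f)=\int\Tr\big(\omega(a)f(a,a)\big)\td\nu(a),\\
\int e^{\varepsilon|a|}\big|\Tr\big(\omega(a)f(a,a)\big)\big|\td\nu(a)<\infty.
\end{gathered}
\end{equation}

\emph{Step 3: positivity.} A product of two positive semidefinite operators has spectrum in $[0,\infty)$. The operator $\omega(a)$ lies in the closure of the convex cone $\{CW(a):C\geq0\}$, so its spectrum also lies in $[0,\infty)$. It remains to show that it is Hermitian.

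Let $f$ be equivariant with $f(w,z)^*=f(z,w)$. Since the invariant form is Hermitian, $\Theta(f)$ is real. The same holds after multiplying $f$ by a $K$-invariant scalar polynomial which is real on the diagonal. By \eqref{eq:radial}, the $K$-invariant measure on $Z$ with radial part $\Im\Tr(\omega(a)f(a,a))\td\nu(a)$ decays exponentially and has no nonzero moment. By Lemma \ref{lem:moments} it vanishes. Thus, for almost every $a$, the trace of $\omega(a)$ against every Hermitian element of the commutant is real. So $\omega(a)$ is Hermitian, and hence positive semidefinite.

Let $M$ be the image of $\tau(g)\omega(a)\tau(g)^{-1}\td g\td\nu(a)$ under $(g,a)\mapsto ga$, where $g\in K$. It is positive, equivariant and concentrated on $\cX_k$. Taking $f=\id$ in \eqref{eq:radial} shows that it decays exponentially. The first formula in \eqref{eq:radial} shows that it represents $\Theta$.
\end{proof}

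\subsection{The Fourier transform}\label{sec:fourier}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Theorem \ref{thm:measure} shows that (1) implies (3), and the converse is clear. A positive measure with the same moments as $M$ integrates $\cosh\varepsilon|z|$ for small $\varepsilon$, so it equals $M$ by Lemma \ref{lem:moments}. Putting $u=iw$ and $v=-iw$ in \eqref{eq:gen} gives the Fourier transform of $M$ near $0$, and hence everywhere by real analyticity. So (1) implies (2). If (2) holds, Bochner's theorem gives a positive measure with real analytic Fourier transform. All its moments exist, and by \eqref{eq:gen}, which holds for every $\tau$, it represents the invariant form.
\end{proof}

\subsection{The operator-valued $K$-Bessel function}

Suppose in this subsection that $Z$ is of tube type and $k=r$. The measure $R=e^{(x|e)}A$ is invariant under $G_\Omega$, so it has a smooth Lebesgue density $R_\tau$ on $\Omega$. Invariance and $A(\Omega)=\id$ show that
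\[ \int_\Omega e^{-(x|y)}R_\tau(x)\td x=\tau(P(y)),\qquad y\in\Omega. \]
Define
\[ \cK_\tau(a)=\int_\Omega e^{-(a|u+u^{-1})}\tau(P(u))\td u,\qquad a\in\Omega. \]
The integral converges because $\tau(P(u))$ grows at most polynomially in $|u|+|u^{-1}|$.

\begin{proposition}\label{prop:KBessel}
The Lebesgue density of $M$ at $a\in\Omega$ is $\const\cdot\cK_\tau(a)R_\tau(a)$. In particular, $\cK_\tau(a)$ and $R_\tau(a)$ commute.
\end{proposition}

\begin{proof}
In polar coordinates $z=ga$ with $g\in K$ and $a\in\Omega$, Lebesgue measure is $\const\cdot\td g\td(a^2)$. So the $K_e$-average of $\sigma$, which may replace $\sigma$ in \eqref{eq:double}, is $\const\cdot e^{-(y|e)}\td y$. Substitute $x=P(u^{-1/2})a$ and $y=P(u^{1/2})a$ with $a,u\in\Omega$, and put $\delta(u)=\Delta_r(u)^{\dim Z/r}$. Since $G_\Omega$ is unimodular, $\td x\td y=\delta(u)^{-1}\td u\td(a^2)$. Equivariance gives
\[ \Tr\big(R_\tau(x)f(x,y)\big)=\delta(u)\Tr\big(\tau(P(u))R_\tau(a)f(a,a)\big). \]
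Finally $(x+y|e)=(a|u+u^{-1})$. The integration over the fibres in Step 2 above is thus the integral defining $\cK_\tau$. The last assertion holds because the product is Hermitian.
\end{proof}

For $\tau(P(u))=\Delta_r(u)^{-\lambda}$ the product is a multiple of the function $\cK_\lambda(a^2)$ of \cite{Moe13}. Operator-valued Bessel functions of type $J$ were studied in \cite{DG93}.

\section{The Fock space}\label{sec:fock}

In this section we prove Theorem \ref{thm:B}. The module $\cR$ is finitely generated and its elements have norm zero, so $M$ takes values in Hermitian forms on $\cV$. We write $\langle s,s'\rangle=\int(\td M\,s|s')$ for arbitrary sections.

\subsection{The Hermitian metric}

Put $Z'=Z\setminus\overline{\cX_{k-1}}$. A regular section of $\cV$ is locally a quotient $p/\phi$ with $p\in L$ and $\phi\in\cP$. The differential operators $\rho(X)$ preserve $\cR$. Hence they act on such sections and, by the Leibniz rule, on their products with smooth functions. For regular sections $s,s'$ and $\chi\in C_c^\infty(Z')$ we have
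\begin{equation}\label{eq:parts}
\langle\cB_u(\chi s),s'\rangle=\langle\chi s,\ell_us'\rangle.
\end{equation}
To see this, note that $\cB_u$ commutes with antiholomorphic functions. So the identity $\langle\cB_u\varphi,\xi\rangle=\langle\varphi,\ell_u\xi\rangle$, $\xi\in V$, holds for $\varphi=\overline\psi p$ with $\psi\in\cP$ and $p\in\cP\otimes V$. By Lemma \ref{lem:moments} it holds for all $\varphi\in C_c^\infty(Z,V)$. Now localize, and absorb the conjugated coefficients of $s'$ into $\varphi$. The same argument allows $s$ and $s'$ to be multiplied by entire functions.

The Casimir element of $\fg$ acts on $\cP\otimes V$ by a real scalar. This gives an identity of differential operators
\begin{equation}\label{eq:casimir}
\mathcal C:=\sum_\alpha\cB_{b_\alpha}\circ\ell_{b_\alpha}=\frac12\sum_\beta\rho(X_\beta)^2+\rho(X_0)+\lambda_0,
\end{equation}
with $X_0\in i\fk$ central and $\lambda_0\in\RR$. By \eqref{eq:parts},
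\begin{equation}\label{eq:schr}
\langle\mathcal C(\chi s),s'\rangle=\langle|z|^2\chi s,s'\rangle.
\end{equation}

After twisting by a unitary character of $\fk$, the action on $\cV$ integrates to an algebraic action of a finite cover $\widehat K_\CC$ of $K_\CC$. The twist changes each $\rho(X_\beta)$ by a real constant, so it does not affect the shape of \eqref{eq:casimir}.

\begin{proposition}\label{prop:metric}
On $\cX_k$ the measure $M$ has a real analytic density which is positive definite on $\cV$.
\end{proposition}

\begin{proof}
Let $\xi\in\cV_{e_k}$, and let $\td h$ be a left Haar measure on the stabilizer of $e_k$ in $\widehat K_\CC$. For $\varphi\in C_c^\infty(\widehat K_\CC)$, pair $M$ with the section
\[ ge_k\longmapsto\int\varphi(gh)\,gh\xi\otimes\overline{gh\xi}\td h \]
of $\cV\otimes\overline\cV$. This defines a positive measure $u_\xi$ on $\widehat K_\CC$, left invariant under the compact form $\widehat K$.

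The holomorphic vector field generated by left translation along $X_\beta$ is $\frac12(X'_\beta-iX''_\beta)$. Here $X'_\beta$ and $X''_\beta$ are the commuting real vector fields generated by $X_\beta$ and by $iX_\beta\in\fk$. We have $X''_\beta u_\xi=0$. Therefore \eqref{eq:schr} becomes
\[ \Big(\frac18\sum_\beta\big((X'_\beta)^2+(X''_\beta)^2\big)+X'+\lambda_1-|ge_k|^2\Big)u_\xi=0, \]
with a real right-invariant vector field $X'$ and $\lambda_1\in\RR$. This is a scalar elliptic equation with real analytic, real coefficients. So $u_\xi$ is a real analytic function. By the strong maximum principle it is either everywhere positive or identically zero.

Using local sections of $\widehat K_\CC\to\cX_k$ and polarization, we conclude that $M$ has a real analytic density whose null spaces form a $\widehat K_\CC$-stable subbundle. This subbundle is algebraic. If it were nonzero, clearing denominators in a rational section would give a nonzero element of $L$ of norm zero.
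\end{proof}

It follows that $\cF=\cF_\tau$ is a Hilbert space with continuous point evaluations. Its $\widehat K$-finite vectors form a dense subspace $\cF_K\supseteq L$. They are matrix coefficients of finite-dimensional representations of $\widehat K_\CC$, and hence regular sections. We must show that $\cF_K=L$.

\subsection{Growth estimates}

Put $\delta_\beta=\partial_{X_\beta z}$. There are functions $\chi_n\in C_c^\infty(Z')$ with $0\leq\chi_n\leq1$, eventually equal to $1$ on each compact subset of $Z'$, such that $\delta_\beta\chi_n$ and $\delta_\beta\delta_\gamma\chi_n$ are uniformly bounded. To obtain them, convolve any exhausting sequence of cutoff functions with a fixed smooth probability density of compact support on $K_\CC$.

The next proof uses Agmon's method \cite{Agm82}.

\begin{lemma}\label{lem:agmon}
For $s\in\cF_K$ there is $C>0$ such that $\|e^{\ell_w}s\|\leq C(1-\|w\|)^{-C}$ whenever $\|w\|<1$.
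\end{lemma}

\begin{proof}
Let $(s_i)$ be a basis of the $\fk_\CC$-module generated by $s$, and put $\td\mu_s=\sum_i(\td M\,s_i|s_i)$. By \eqref{eq:casimir} and \eqref{eq:schr}, for $0\leq\chi\in C_c^\infty(Z')$,
\begin{equation}\label{eq:agmon}
\int|z|^2\chi\td\mu_s\leq\int\Big(\frac12\sum_\beta|\delta_\beta^2\chi|+C_1\sum_\beta|\delta_\beta\chi|+C_1\chi\Big)\td\mu_s.
\end{equation}
Taking $\chi=\chi_n$ shows that $\int|z|^2\td\mu_s<\infty$. Taking $\chi\chi_n$ then extends \eqref{eq:agmon} to all smooth $\chi\geq0$ for which $\chi$, $\delta_\beta\chi$ and $\delta_\beta^2\chi$ are $O(1+|z|^2)$.

Let $\|w\|=1$ and $0\leq t<1$. For $\varepsilon>0$ the bounded function $F(x)=(e^{-tx}+\varepsilon)^{-1}$ satisfies $|F'|\leq tF$ and $|F''|\leq t^2F$. Take $\chi=F(2\Re\ell_w)$. By \eqref{eq:kappa},
\[ \sum_\beta|(X_\beta z|w)|^2=(D(w,w)z|z)\leq2|z|^2. \]
Hence \eqref{eq:agmon} gives
\[ (1-t^2)\int|z|^2\chi\td\mu_s\leq C_2\int(1+|z|)\chi\td\mu_s, \]
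with $C_2$ independent of $w$, $t$ and $\varepsilon$. Outside a ball we have $(1-t^2)|z|^2-C_2(1+|z|)\geq1$, so $\int\chi\td\mu_s$ stays bounded as $\varepsilon\to0$. Thus $I(t)=\int e^{2t\Re\ell_w}\td\mu_s$ is finite. The same inequality and Cauchy--Schwarz give $\int|z|\chi\td\mu_s\leq C_3(1-t)^{-1}\int\chi\td\mu_s$. In the limit $\varepsilon\to0$ we get $I'(t)\leq C_4(1-t)^{-1}I(t)$, and the claim follows by integration.
\end{proof}

In particular $\cF_K$ is a $\cP$-module. Let $\cM\subseteq\cF_K$ be a finitely generated $\fk$-stable submodule, and let $c$ be a tripotent. For a finite set of homogeneous generators $s$, apply Cauchy's estimates to the antiholomorphic map $w\mapsto e^{\ell_w}s$ on the ball $\|w-tc\|\leq(1-t)/2$. We obtain a constant $C_\cM$ such that every homogeneous $s\in\cM$ satisfies
\begin{equation}\label{eq:growth}
\|e^{t\ell_c}s\|=O\big((1-t)^{-C_\cM-\deg s}\big),\qquad t\uparrow1.
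\end{equation}

\subsection{Integration by parts at a boundary orbit}

Fix $0\leq j<k$. Put $c=e_j$ and $\Delta=\Delta_j$, and use the Peirce decomposition with respect to $c$. A subscript $\Delta$ denotes localization at $\Delta$. Let $(b_\alpha)$ now be an orthonormal basis of $Z_0$, and put $\ell_\alpha=\ell_{b_\alpha}$ and $\eta_\alpha=(\eta|b_\alpha)$. Define
\[ \cD=\sum_\alpha\cB_{b_\alpha}\circ\eta_\alpha,\qquad[s,s']_t=\langle e^{t\ell_c}s,e^{t\ell_c}s'\rangle\quad(0<t<1). \]
The operator $\cD$ is an analogue of $\mathcal C$ transversal to $\cX_j$. It commutes with $\rho(\fl_c+\fn_c)$. It also commutes with functions of $z_2$, since $D(Z_0,Z_2)=0$. For a related algebraic reduction to smaller rank, see \cite{EJ90}.

\begin{lemma}\label{lem:noflux}
Let $s_0\in\cF_K$ satisfy $\eta_\alpha s_0\in L_\Delta$ for all $\alpha$. If $N$ is large enough, then $s=\Delta^Ns_0$ satisfies
\[ [\cD s,s]_t=\sum_\alpha[\eta_\alpha s,\ell_\alpha s]_t,\qquad0<t<1. \]
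\end{lemma}

\begin{proof}
Let $\fk_0\subseteq\fl_c$ be the span of $D(Z_0,Z_0)$. It kills $Z_2$. By \eqref{eq:kappa}, its orthogonal complement $\fk_0^\perp$ in $\fl_c$ kills $Z_0$. Let $\Pi_0$ be the projection of $\fk_\CC$ onto $\fk_0+\fn_c^*$ along $\fk_0^\perp+\fn_c$. Then $Xz_0=(\Pi_0X)(z_2+z_0)$ for all $X\in\fk_\CC$. So the operator $\Pi(z)=\Ad(n(z))\Pi_0\Ad(n(z))^{-1}$ satisfies
\begin{equation}\label{eq:Pi}
X\eta(z)=(\Pi(z)X)z,\qquad X\in\fk_\CC.
\end{equation}
It is regular on $\{\Delta\neq0\}$ and equivariant under $\fl_c+\fn_c$. Write $\Pi X_\beta=\sum_\gamma\Pi_{\beta\gamma}X_\gamma$.

Let $\chi$ be a smooth function. By \eqref{eq:B} and \eqref{eq:kappa}, the commutator $[\cD,\chi]$ equals
\[ \sum_\beta\Big(\frac12(\partial^2\chi)(X_\beta\eta,X_\beta z)-(\partial_{X_\beta\eta}\chi)\rho(X_\beta)\Big) \]
plus the derivative of $\chi$ along a vector field which is regular on $\{\Delta\neq0\}$. Using \eqref{eq:Pi}, we get
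\begin{equation}\label{eq:comm}
[\cD,\chi]=\sum_{\beta,\gamma}\Pi_{\beta\gamma}\Big(\frac12\delta_\beta\delta_\gamma\chi-(\delta_\gamma\chi)\rho(X_\beta)\Big)+\partial_\zeta\chi
\end{equation}
for another such vector field $\zeta$. It is invariant under $\fl_c+\fn_c$, because the other terms are.

We determine $\zeta$ at the points $z_2+z_0$. Invariance under $2\id-D(c,c)$ shows that $\zeta_2$ is independent of $z_0$, that $\zeta_1=0$, and that $\zeta_0$ is linear in $z_0$. Since $\fk_0$ acts irreducibly on $Z_0$, the vector $\zeta_0(c+z_0)$ is a constant multiple of $z_0$. The vector $\zeta_2(c)$ is killed by the derivations of the simple Jordan algebra $Z_2$, so it is a multiple of $c$. By invariance, $\zeta$ is therefore a constant linear combination of $z$ and $\eta(z)$. Now \eqref{eq:Pi} with $X=\id$ shows that $\partial_\zeta$ is a combination of the $\delta_\gamma$ with coefficients in $\cP_\Delta$.

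Put $s'=e^{t\ell_c}s$. For large $N$ the factor $\Delta^N$ absorbs all denominators in \eqref{eq:comm}, and $\eta_\alpha s$ and $\cD s$ lie in $L$. By Lemma \ref{lem:agmon} and dominated convergence, $[\cD,\chi_n]s'\to0$ in $L^2$. By \eqref{eq:parts},
\[ \langle\cD(\chi_ns'),s'\rangle=\sum_\alpha\langle\chi_n\eta_\alpha s',\ell_\alpha s'\rangle. \]
Letting $n\to\infty$ proves the lemma.
\end{proof}

We need two more properties of $[-,-]_t$. Put $H=[c,c^*]$ and $\varepsilon=1-t^2$. A homogeneous rational section $s$ has \emph{bidegree} $(d,d')$ if $\rho(H)s=2ds$ and $\deg s=d+d'$. The operators that we use shift bidegrees as follows:
\[
\begin{array}{c|c|c|c}
\ell_v,\ v\in Z_2&\ell_v,\ v\in Z_1&\ell_\alpha,\ \eta_\alpha&\rho(\fn_c^*)\\\hline
(1,0)&(\frac12,\frac12)&(0,1)&(-\frac12,\frac12)
\end{array}
\]

First, in $\mathrm{SL}(2,\CC)$ we have $\exp(tc)\exp(tc^*)=\varepsilon^{-H/2}\exp(tc^*)\exp(tc)\varepsilon^{-H/2}$. So if $p,q\in L$ have bidegrees with first entries $d_p,d_q$, then
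\begin{equation}\label{eq:scale}
[p,q]_t=\varepsilon^{-d_p-d_q}\langle e^{t\cB_c}p,e^{t\cB_c}q\rangle.
\end{equation}
Indeed, both sides are analytic for $|t|<1$ and have the same Taylor series. The last factor is a polynomial in $t$.

Second, let $p\in L$ be killed by $\fn_c$, let $s\in\cF_K$, and let $v\in Z_1$. Then
\begin{equation}\label{eq:trade}
[p,\ell_vs]_t=t^{-1}[p,\rho(D(c,v))s]_t.
\end{equation}
Indeed, $e^{t\ell_c}p$ is killed by $\rho(D(v,c))$. Degree by degree it is therefore orthogonal to $\rho(D(c,v))(e^{t\ell_c}s)=e^{t\ell_c}(\rho(D(c,v))s-t\ell_vs)$.

\subsection{All square integrable sections}

\begin{theorem}\label{thm:all}
$\cF_K=L$. Consequently $\cF_\tau$ is the completion of $L$.
\end{theorem}

\begin{proof}
Suppose that $\cF_K\neq L$. We find a nonzero section in the kernel of $\cD$, and then show that the right side in Lemma \ref{lem:noflux} is nonzero for $t$ near $1$.

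\emph{Step 1: choice of the orbit.} Take a finitely generated $\fk$-stable $\cP$-module $\cM'$ with $L\subsetneq\cM'\subseteq\cF_K$. The quotient $\cM'/L$ is supported on $\overline{\cX_{k-1}}$. Its associated primes are stable under the connected group $K_\CC$, so one of them is $\fI_j$ with $j<k$. Use the notation of the previous subsection for this $j$, and put
\[ \cM=\{s\in\cM':\fI_js\subseteq L\}. \]
Then $\cM_\Delta\neq L_\Delta$, since $\Delta\notin\fI_j$. Also $\eta_\alpha\cM_\Delta\subseteq L_\Delta$, since $\eta$ vanishes on $\cX_j$. Hence $\cD\cM_\Delta\subseteq L_\Delta$.

\emph{Step 2: a vector in the kernel of $\cD$.} Let $\fz\subseteq\cP$ be the ideal generated by the $\ell_v$ with $v\in Z_1$. Let $\cM^0$ and $L^0$ be the $\fn_c$-invariants in $\cM_\Delta$ and $L_\Delta$. By \eqref{eq:slice},
\[ \cM_\Delta=\CC[N_c]\otimes\cM^0=\cM^0\oplus\fz\cM_\Delta, \]
and likewise for $L$. Thus
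\[ \cM^0/L^0\cong\cM_\Delta/(L_\Delta+\fz\cM_\Delta)\neq0. \]
Since $\ell_\alpha-\eta_\alpha\in\fz\cP_\Delta$, this quotient is killed by all $\ell_v$ with $v\in Z_1+Z_0$. It is therefore finitely generated over $\CC[Z_2]_\Delta$, and only finitely many values of $d'$ occur in it. Let $h$ be the largest.

The part of $\cM^0$ with $d'=h$ is a finitely generated equivariant module over $\CC[Z_2]_\Delta$. So it is the space of regular sections of a homogeneous bundle over the set of invertible elements of $Z_2$. By Frobenius reciprocity its $\fl_c$-isotypic components are finite-dimensional. Choose one, say $\cE$, which is not contained in $L^0$. Then $\cD$ maps $\cE$ into the proper subspace $\cE\cap L^0$. Hence it kills some $s_0\neq0$ in $\cE$. After multiplying $s_0$ by a power of $\Delta$, we may assume that $s_0\in\cM$.

\emph{Step 3: an asymptotic expansion.} Choose $b$ so large that $\Delta^b$ kills the $\Delta$-power torsion of the finitely generated module $\cM/(L+\fz\cM)$, and that $\Delta^b(\ell_\alpha-\eta_\alpha)\in\fz$ for all $\alpha$. Let $l>b$, and let $f\in\Delta^l\cM$ have bidegree $(d,h+1)$. By maximality of $h$ we can write
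\[ f=q+\sum_v\ell_vs_v,\qquad q\in L,\quad s_v\in\Delta^{l-b}\cM, \]
where $v$ runs through a basis of $Z_1$ and all terms have bidegree $(d,h+1)$. The section $f'=\sum_v\rho(D(c,v))s_v$ lies in $\Delta^{l-b-1}\cM$ and has bidegree $(d-1,h+1)$. By \eqref{eq:trade},
\begin{equation}\label{eq:step}
[p,f]_t=[p,q]_t+t^{-1}[p,f']_t\qquad\text{for all }p\in L\cap L^0.
\end{equation}

Choose a positive integer $m>C_\cM+h+1$. Then choose $N>m(b+1)$ so large that Lemma \ref{lem:noflux} applies to $s=\Delta^Ns_0$ and that $p_\alpha=\eta_\alpha s$ lies in $L$. Let $(d,h)$ be the bidegree of $s$. Each $p_\alpha$ is $\fn_c$-invariant, of bidegree $(d,h+1)$. Apply \eqref{eq:step} $m$ times, starting with $f=\ell_\alpha s$. In the first step we may take $q=p_\alpha$. This gives
\[ [p_\alpha,\ell_\alpha s]_t=[p_\alpha,p_\alpha]_t+\sum_{i=1}^{m-1}t^{-i}[p_\alpha,q_i]_t+t^{-m}[p_\alpha,f_m]_t, \]
where $q_i\in L$ has bidegree $(d-i,h+1)$ and $f_m\in\cM$ has degree $d-m+h+1$.

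Let $t\uparrow1$. By \eqref{eq:scale}, the first term is $\varepsilon^{-2d}(\|e^{\cB_c}p_\alpha\|^2+o(1))$, and the term with $q_i$ is $O(\varepsilon^{-2d+i})$. By Cauchy--Schwarz, \eqref{eq:scale} and \eqref{eq:growth}, the last term is
\[ O\big(\varepsilon^{-d}\,\varepsilon^{-C_\cM-(d-m+h+1)}\big)=o(\varepsilon^{-2d}). \]
Since $\cD s=0$, Lemma \ref{lem:noflux} yields
\[ 0=\lim_{t\uparrow1}\varepsilon^{2d}\sum_\alpha[p_\alpha,\ell_\alpha s]_t=\sum_\alpha\|e^{\cB_c}p_\alpha\|^2. \]
Hence $\eta_\alpha s=0$ for all $\alpha$. But $j<k$, so $\eta$ has no zero on the dense subset $\cX_k\cap\{\Delta\neq0\}$ of $\cX_k$. Thus $s=0$, a contradiction.
\end{proof}

\section{The Segal--Bargmann transform}\label{sec:SB}

We finish by computing the kernel of the operator which relates the two measures. Let $\cS_\tau$ be the closure of $L$ in $L^2(\cY,A)$. By Proposition \ref{prop:A}, the map $e^{\cB_e}:L\to L$ extends to an isometry $\BB_\tau:\cS_\tau\to\cF_\tau$. It is onto by Theorem \ref{thm:all}. It intertwines $\rho\circ\theta^{-1}$ with $\rho$. In the action $\rho\circ\theta^{-1}$, which is the Schr\"odinger model, $\exp iT_u$ acts for $u\in J$ by multiplication with $e^{i(z|u)}$.

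\begin{remark}
For tube type, $\cY=\cO_k$ lies in the real space $J$, and Lemma \ref{lem:moments} shows that $\cS_\tau=L^2(\cO_k,A)$. Multiplication by $e^{-(x|e)/2}$ identifies this space with the $L^2$-space of the Riesz measure $R$.
\end{remark}

Let $(p_i)$ be an orthonormal basis of $L$ consisting of homogeneous elements. By Theorem \ref{thm:all} the reproducing kernel of $\cF_\tau$ is $\cI_\tau(z,w)=\sum_ip_i(z)p_i(w)^*$.

\begin{theorem}\label{thm:SB}
For $\psi\in\cS_\tau$ and $z\in\cX_k$,
\[ \BB_\tau\psi(z)=e^{-(z|e)}\int_\cY\cI_\tau(z,w)\td A(w)\psi(w), \]
and the integral converges absolutely.
\end{theorem}

\begin{proof}
Fix a linear functional $\varphi$ on $\cV_z$. Let $I\in\cF_\tau$ represent $s\mapsto\varphi(s(z))$, and let $I_m\in L$ be its component of degree $m$. Evaluation at $2z$ is continuous, so $\|I_m\|=O(2^{-m})$. Since $\cB_e$ is adjoint to $\ell_e$, we have $\cB_eI_m=(e|z)I_{m-1}$. Hence
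\[ \sum_m\|e^{\cB_e}I_m\|\leq e^{|(z|e)|}\sum_m\|I_m\|<\infty. \]
So $\sum_mI_m$ converges in $\cS_\tau$, necessarily to $I|_\cY$, and $\BB_\tau(I|_\cY)=e^{(e|z)}I$. By unitarity,
\[ \varphi(\BB_\tau\psi(z))=\langle\BB_\tau\psi,I\rangle=e^{-(z|e)}\int_\cY(\td A\,\psi|I). \]
This is the stated formula, and the integral converges absolutely by Cauchy--Schwarz.
\end{proof}

\end{document}
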